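# Thermodynamics of one-dimensional point bosons: the sharp order of the difference between the Yang–Yang and quasiparticle approaches

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of one-dimensional bosons with point repulsion is given exactly by the Yang–Yang equation, and approximately by the formula for an ideal Bose gas of Lieb's particle-like excitations. We prove that, per unit length, the two differ by at most $C(T^2/n)\min(1,T/T_*)$ for every density $n$, temperature $T$ and coupling $\gamma$. Here $T_*=n^2\min(1,\gamma^{5/4})$ and $C$ is an absolute constant. Below a fixed fraction of $T_*$ the difference has exactly this order. It follows that the largest relative error of the thermal free energy, taken over all couplings, is of order $(T/n^2)^{2/5}$. The quasiparticle formula is therefore asymptotically exact throughout the degenerate regime.

## 1. Introduction

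The equilibrium of the Lieb–Liniger gas [1] has two descriptions. Yang and Yang [2] expressed its free energy through a nonlinear integral equation of fermionic form, and their formula was proved in [3]. Tomchenko [4] started from Gaudin's form of the Bethe equations [5] and described the system as an ideal Bose gas of Lieb's particle-like excitations [6]. In [7] he compared the two descriptions numerically, found agreement at low temperature for weak and infinite coupling, and conjectured agreement at intermediate coupling. That work left two further difficulties. Its validity criterion fails for an infinite system at every $T>0$, and it suggested a possible jump of the thermodynamic quantities at zero coupling.

At a fixed coupling, the limit $T\to0$ is well understood. The $T^2$ term of the free energy is universal [8]. Kozlowski [9] proved that the solution of the Yang–Yang equation has an expansion in $T^2$, and Panfil and Ristivojevic [10] calculated the $T^4$ term of the free energy. These results give no remainder estimate uniform in the coupling, and they concern only temperatures at which the thermal excitations are phonons. Other regimes have been treated by Bogolyubov theory and by formal expansions checked against numerics [11, 12]. Wadati's bosonic formulation [13] is exact, but it still requires a nonlinear equation to be solved. We know of no error bound for the quasiparticle formula that is uniform in the coupling.

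Below we prove such a bound at all temperatures and determine the optimal uniform rate of convergence. The main tool is an exact expression for the interaction energy of the quasiparticles.

## 2. Basic equations and the introduction of quasiparticles

We consider $H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)$, $0<c<\infty$, in the thermodynamic limit at density $n$. We set $\hbar=2m=k_B=1$, $\gamma=c/n$ and $\tau=T/n^2$. Extensive quantities are taken per unit length. The letter $C$ denotes positive absolute constants, $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

Let $K$ denote both the Poisson kernel $K(k)=c/[\pi(c^2+k^2)]$ and convolution with it, and put $A=1-K$. The Fourier multiplier of $K$ is $e^{-c|\xi|}$. A macroscopic state is specified by an even filling $0\le\theta(k)\le1$ through
$$a=1+K(\theta a),\qquad b=2k+K(\theta b),\qquad r=\theta a,\qquad v=b/a.\tag{1}$$
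Then $\int_0^\infty r\,dk=\pi n$, and the energy is $e=\pi^{-1}\int_0^\infty k^2r\,dk$. Each filling used below is either the indicator of an interval, or has $\sup\theta<1$ and Gaussian decay. Thus (1) is solved by Neumann series with positive kernels.

Gaudin's quantum numbers $p_j=2\pi n_j/L$ become the odd function
$$p(k)=k-\frac1\pi\int r(q)\arctan\frac{c}{k-q}\,dq,\qquad p'=1-Ar=(1-\theta)a.\tag{2}$$
If $\theta$ is nonincreasing in $|k|$, so are $r$ and $a$, since products and convolutions preserve this property. Pairing the points $q=k\pm x$ in (2) then gives
$$0\le p(k)\le k\qquad(k\ge0).\tag{3}$$

The occupation number of the momentum $p(k)$ is $\nu=\theta/(1-\theta)$, so that $\nu\,dp=r\,dk$. In this variable the Yang–Yang entropy is exactly the Bose entropy:
$$\frac1{2\pi}\int[a\ln a-r\ln r-(a-r)\ln(a-r)]\,dk=\frac1\pi\int_0^\infty[(1+\nu)\ln(1+\nu)-\nu\ln\nu]\,dp\equiv s[\nu].\tag{4}$$

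We use the following result of [2, 3]. The free energy $f$ is the minimum of $e-Ts$ over states of density $n$. The minimizer, which we call the *thermal state*, has $\theta=(1+e^{\epsilon/T})^{-1}$, where $\epsilon=k^2+O(1)$ solves
$$\epsilon=k^2-\mu-TK\ln(1+e^{-\epsilon/T}).$$
In particular, $\epsilon'=b$.

The ground state carries the subscript $0$. Its filling $\theta_0$ is the indicator of the sea $[-Q,Q]$, on which $p_0=0$. Lieb's particle-like dispersion law is [6, 14]
$$E(p_0(k))=\int_Q^kb_0\,dq,\qquad E'(p_0(k))=v_0(k)\qquad(k\ge Q),\tag{5}$$
and the sound velocity is $v_s=v_0(Q)$. The quasiparticle formula of [4, 7] reads
$$f_{qp}=e_0-\Theta,\qquad\Theta=-\frac T\pi\int_0^\infty\ln\bigl(1-e^{-E(p)/T}\bigr)\,dp.\tag{6}$$

We call a state a *Bose state* if $\nu=(e^{w/T}-1)^{-1}$, where $w(p)$ is even, positive, convex and of quadratic growth. Every such $\nu$ with $\int_0^\infty\nu=\pi n$ defines a state. Indeed, define $\Lambda$ by $\Lambda(p+\int_0^p\nu)=\int_0^p\nu$. This function is odd and bounded, and $0\le\Lambda'\le\sup\nu/(1+\nu)<1$. Hence $X\mapsto k+K\Lambda(X)$ is a contraction on odd nondecreasing functions with $X-k$ bounded. Its fixed point gives $a=X'$, $r=\Lambda(X)'$ and $p=X-\Lambda(X)$.

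**Theorem.** Let $T_*=n^2\min(1,\gamma^{5/4})$. For all $c,n,T>0$,
$$|f-f_{qp}|\lesssim\frac{T^2}{n}\min\Bigl(1,\frac T{T_*}\Bigr).\tag{7}$$
There is an absolute constant $\kappa>0$ such that
$$f_{qp}-f\asymp\frac{T^3}{nT_*}\qquad(T\le\kappa T_*),\tag{8}$$
$$\sup_{\gamma>0}\frac{|f-f_{qp}|}{\Theta}\asymp\tau^{2/5}\qquad(\tau\le\kappa).\tag{9}$$
For $\tau\le1$, the entropies $s=-\partial_Tf$ and $s_{qp}=-\partial_Tf_{qp}$ satisfy $|s/s_{qp}-1|\lesssim\tau^{1/5}$.

## 3. Comparison of the thermodynamic quantities in the two approaches

**1. Velocity of the quasiparticles.** In every state,
$$v'(k)\ge1,\qquad\text{and hence}\qquad v(k)\ge k\quad(k\ge0).\tag{10}$$
Monotonicity of $v$ was shown in [15]; we need the explicit constant. Differentiation of (1) gives
$$av'=2+\int W(k-q)\,r(q)\,\frac{v(k)-v(q)}{k-q}\,dq,\qquad W(k)=-kK'(k)\ge0 .$$
At infinity $v'\to2$. If $m=\inf v'<2$, the infimum is attained, and at that point
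$$m(1+J')\ge2,\qquad J=(kK)*r.$$
The Fourier transform of $J'$ is $ue^{-u}\hat r$, where $u=c|\xi|$. Thus $J'=\Pi*(Ar)$ with $\hat\Pi=u/(e^u-1)$. This function is convex and decreases from $1$ to $0$ on $u\ge0$, so $\Pi$ is a probability density by Pólya's criterion. Since $Ar=1-p'\le1$, we have $J'\le1$. Hence $m\notin[0,1)$.

Now replace $\theta$ by $x\theta$, $0\le x\le1$. By the Neumann series, $v'$ is continuous in $x$ in the supremum norm, and $m=2$ at $x=0$. This proves (10).

In the thermal state $w=T\ln(1+e^{\epsilon/T})$, and $dw/dp=b/a=v$. By (10), it is a Bose state.

**2. The ground state.** For $k\ge0$ put $t=|k-Q|$, and let $a_Q=a_0(Q)$. If $c\ge Q$, then $K\theta_0\le1/2$, so $1\le a_0\le2$. If $c\le Q$, we claim that
$$a_0\asymp\frac{\sqrt{Q(c+t)}}c\quad(k\le Q),\qquad a_0\asymp\sqrt{\frac{Q+t}{c+t}}\quad(k\ge Q).\tag{11}$$

Let $\chi=\theta_0\sqrt{Q^2-k^2}$ and $\alpha=c^{-1}\,\mathrm{Re}\sqrt{Q^2-(k+ic)^2}$. Harmonic extension gives $K\chi=c\alpha-c$, so $A(\chi/c)=1-(\alpha-\chi/c)$. On the sea,
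$$0\le\alpha-\frac\chi c\le2\sqrt{\frac Qc}\,\min\Bigl(1,\frac ct\Bigr),\qquad A\theta_0\ge\frac1\pi\arctan\frac ct\ge\frac14\min\Bigl(1,\frac ct\Bigr).$$
The upper bound follows on replacing the real part of the root by its modulus and treating $t\le c$ and $t\ge c$ separately. Since $Ar_0=1$ on the sea, positivity of the Neumann series yields
$$\chi/c\le r_0\le\chi/c+8\sqrt{Q/c}\,\theta_0 .\tag{12}$$
Therefore $\alpha\le a_0\le\alpha+8\sqrt{Q/c}\,K\theta_0$, where $K\theta_0\lesssim c/(c+t)$ outside the sea.

The modulus of the root in $\alpha$ is $\asymp\sqrt{(c+t)(Q+t)}$. For $k^2\le Q^2+c^2$ the real part is comparable to the modulus. Otherwise the imaginary part is, and the product of the two parts has absolute value $kc$. This proves (11).

For all $c$ it follows that
$$Q\asymp n\min(1,\sqrt\gamma),\qquad a_Q\asymp\max(1,\gamma^{-1/4}),\qquad a_0(0)\asymp n/Q.\tag{13}$$
Outside the sea, $p_0=\int_Q^ka_0$ is concave and
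$$t\le p_0\asymp ta_0,\qquad\frac{a_Q}{a_0}\lesssim1+\frac{p_0}{ca_Q},\qquad|a_0'|\lesssim\frac{a_0}{c+t}.\tag{14}$$
The last bound comes from $|K'(x)|\lesssim K(x)/(c+|x|)$. We also have $|a_0'|\le a_0/c$ everywhere.

Next, put $g=b_0-v_sa_0=a_0(v_0-v_s)$. Then $g(Q)=0$, and differentiation of (1) gives
$$g'-K(\theta_0g')=2-2b_0(Q)K(k+Q)\le2.$$
Hence $g'\le2a_0$. On the sea this implies $v_0'\le2$. Outside it implies $g\le2p_0$ and $v_0'\le2+2p_0|a_0'|/a_0^2$. By (10) and (14),
$$1\le v_0'\le C.\tag{15}$$
Since $p_0\le k\le Q+p_0$ outside the sea, $E$ is convex and
$$E(p)\asymp Qp+p^2,\qquad\Theta\asymp T\min(T/Q,\sqrt T).\tag{16}$$

**3. Interaction energy of the quasiparticles.** For a Bose state define
$$\Delta=e-e_0-\frac1\pi\int_0^\infty E\nu\,dp,\qquad M(p)=\int_p^\infty\nu,\qquad M_0(k)=\int_k^\infty r_0 .$$
The function $Y(k)=\int_k^\infty(r-r_0)$ is odd and decays rapidly. For $k\ge0$ it equals $M(p(k))-M_0(k)$. By (2), the shift of the momentum is
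$$\sigma\equiv p-p_0=AY,$$
and $\sigma=O(k^{-3})$. For $k\ge0$ put
$$\beta(k)=\int_{p_0(k)}^{p(k)}\bigl(q-p_0(k)\bigr)\nu(q)\,dq\ge0.$$
We claim that
$$\pi\Delta=-\int_0^\infty v_0'\Bigl(\beta+\frac{\sigma^2}2\Bigr)dk+\frac14\iint_{\mathbb R^2}[v_0(k)-v_0(q)]\,\Gamma(k-q)\,\sigma(k)\sigma(q)\,dk\,dq,\tag{17}$$
where
$$\Gamma(x)=-\frac1\pi\int_0^\infty\frac{\xi\sin\xi x}{e^{c\xi}-1}\,d\xi,\qquad|\Gamma(x)|\lesssim\min\Bigl(\frac1{c^2},\frac1{c|x|}\Bigr).\tag{18}$$
The second bound in (18) follows by integration by parts, since $\xi/(e^{c\xi}-1)$ decreases from $1/c$ to $0$.

To prove (17), use $\pi(e-e_0)=\int_0^\infty2kY\,dk$ and $2k=(1-\theta_0)b_0+A(\theta_0b_0)$. By (5), $\int_0^\infty E\nu\,dp=\int_Q^\infty b_0M(p_0)\,dk$. Hence
$$\pi\Delta=\int_0^Qb_0\,p\,dk+\int_Q^\infty b_0\,[M(p)-M(p_0)]\,dk.$$
Differentiating $\beta$ and using $r=r_0-Y'$, we obtain
$$\beta'+\sigma Y'=\sigma r_0+p_0'\,[M(p)-M(p_0)].$$
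Therefore $\pi\Delta=\int_0^\infty v_0(\beta'+\sigma Y')\,dk$. Write $Y=\sigma+Z$ with $Z=KY$. The Fourier transform gives $Z'=\Gamma*\sigma$. Integration by parts in the terms containing $\beta'$ and $\sigma\sigma'$, and symmetrization of the remaining term, give (17).

From now on $\|\cdot\|_1$ refers to the half-line $k>0$. By (15) and (18), the double integral in (17) is $O(\|\sigma\|_1^2/c)$.

**4. Regime of low temperatures: two Bose states.** In items 4–7 we assume $T\le nQ$ and put
$$\lambda=T/Q\le n,\qquad\ell=\min(c,\lambda/a_Q).$$
By (13),
$$\lambda^2\ell\asymp\frac{T^2}n\min\Bigl(1,\frac T{T_*}\Bigr).\tag{19}$$
Also $\lambda Q^2/n^2\lesssim\ell$. Hence, for any fixed $C$,
$$\delta\equiv nQ^2e^{-n/C\lambda}\lesssim(\lambda/n)\,\lambda^2\ell .\tag{20}$$

For any $\nu$ we have $\pi^{-1}\int_0^\infty E\nu-Ts[\nu]\ge-\Theta$, with equality for $w=E$. As a *trial state* take $w=E+\eta$, with $\eta>0$ fixed by the density. Let $n(y)$ be the density corresponding to $w=E+y$. By (16),
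$$n(y)\lesssim\int_0^\infty\frac{T\,dp}{y+Qp+p^2}\lesssim\lambda\ln\Bigl(1+\frac Q{\sqrt y}\Bigr).$$
Thus $\sqrt\eta\lesssim Qe^{-n/C\lambda}$. For the trial state, the excess of $\pi^{-1}\int_0^\infty E\nu-Ts[\nu]$ over $-\Theta$ is
$$\int_0^\eta n(y)\,dy-\eta n\lesssim\lambda Q\sqrt\eta\lesssim\delta.$$
The variational principle now gives
$$\Delta_{\rm thermal}\le f-f_{qp}\le\Delta_{\rm trial}+C\delta.\tag{21}$$

Define $\bar p$ by $M(\bar p)=\pi n/2$. Both states satisfy
$$w(p)\gtrsim Qp+p^2\qquad(p\ge\bar p).\tag{22}$$
For the trial state this follows from (16).

For the thermal state we first show that $Y\ge0$ on $k>0$. On odd functions, $K$ acts with the kernel $K(k-q)-K(k+q)$, $k,q>0$, which is nonnegative and has integral less than $1$. At a negative minimum of $Y$ we would therefore have $AY<0$. But such a point must lie in the sea, where $AY=p\ge0$.

Now let $M(p_1)=3\pi n/4$. If $p(k)\ge p_1$, then $M_0(k)\le3\pi n/4$, so $ka_0(0)\ge\pi n/4$. By (10) and (13), $dw/dp\ge k\gtrsim Q$ there. The intervals $(0,p_1)$ and $(p_1,\bar p)$ carry equal masses and $\nu$ decreases, so $p_1\le\bar p/2$. Hence $w\gtrsim Qp$ for $p\ge\bar p$. Finally, $dw/dp\ge k\ge p$ by (3), and (22) follows.

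For $p\ge\bar p$, (22) implies
$$p\nu\lesssim\lambda,\qquad M(p)\lesssim\lambda\ln\Bigl(1+\frac Qp\Bigr),\qquad M(p)\lesssim-\lambda\ln\bigl(1-e^{-p/C\lambda}\bigr).\tag{23}$$
At $p=\bar p$ this gives $\bar p\lesssim Qe^{-n/C\lambda}$. Consequently,
$$\bar p\lesssim Q,\qquad n\bar p\lesssim\lambda^2,\qquad nQ\bar p\lesssim\lambda^2\ell,\qquad Q\bar p\lesssim\lambda\ell .\tag{24}$$
We shall also need
$$\int_{\bar p}^\infty|d(p\nu)|\lesssim\lambda .\tag{25}$$
To see this, write $p\nu=(p/w)\cdot w/(e^{w/T}-1)$. The first factor is $\lesssim1/Q$, and it is unimodal because $w$ is convex. The second factor is monotone and at most $T$.

**5. Shift of the momenta.** We prove that, in both states,
$$\|\sigma\|_1\lesssim\lambda\ell,\qquad\|\sigma\|_\infty\lesssim\lambda.\tag{26}$$
The second bound follows from the first. Indeed, $\sigma'\ge-a_Q$ and $\sigma(0)=0$, so $\|\sigma\|_\infty^2\lesssim a_Q\|\sigma\|_1$.

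For the first bound we adapt the $L^1$ contraction argument for monotone equations [16]. Extend the decreasing function $M^{-1}$ by zero beyond $\pi n$. Then $\sigma=M^{-1}(M_0+Y)-p_0$ for $k>0$. Given an odd integrable function $\tilde Y$, with $M_0+\tilde Y>0$ for $k>0$, put
$$\tilde\sigma=M^{-1}(M_0+\tilde Y)-p_0 .$$
Let $\omega$ be the odd function equal to $\min(k/Q,1)$ for $k>0$. There $\omega(k+x)+\omega(k-x)\le2\omega(k)$, so $A\omega\ge0$. With $D=Y-\tilde Y$, positivity of the kernel for odd functions gives
$$\int_0^\infty\omega\,(\operatorname{sgn}D)\,AD\,dk\ge\int_0^\infty|D|\,A\omega\,dk\ge0.$$
Since $(\operatorname{sgn}D)(\sigma-\tilde\sigma)=-|\sigma-\tilde\sigma|$, we obtain $\|\omega(\sigma-\tilde\sigma)\|_1\le\|\omega(\tilde\sigma-A\tilde Y)\|_1$. On $[0,Q]$ the function $\sigma=p$ is nonnegative and increasing, so $\|\sigma\|_1\le2\|\omega\sigma\|_1$. Thus
$$\|\sigma\|_1\lesssim\|\tilde\sigma\|_1+\|\omega A\tilde Y\|_1.\tag{27}$$

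*Case (a): $\lambda\le ca_Q$ or $c\ge Q$.* Here $\lambda\lesssim ca_Q$ and $\ell\asymp\lambda/a_Q$. Take $\tilde Y=M(\max(p_0,\bar p))$ for $k>Q$, and $\tilde Y=0$ on the sea. Changing variables to $p_0$ and using (14) and (23), we get
$$\|A\tilde Y\|_1\le2\|\tilde Y\|_1\lesssim\frac1{a_Q}\int_0^\infty\Bigl(1+\frac p\lambda\Bigr)M(\max(p,\bar p))\,dp\lesssim\frac{\lambda^2}{a_Q}.$$
Outside the sea, $\tilde\sigma=(\bar p-p_0)_+$ has integral at most $\bar p^2$. On the sea $|M_0'|\ge a_Q$, so
$$\int_0^Q\tilde\sigma\,dk\le\frac1{a_Q}\int_0^\infty M\,dp\lesssim\frac{\lambda^2+n\bar p}{a_Q}.$$
Now (24) and (27) give (26).

*Case (b): $c<Q$ and $\lambda>ca_Q\asymp\sqrt{cQ}$.* Here $\ell=c$. The function
$$G(z)=z-\frac1\pi\int_0^cdx\int\frac{r_0(q)\,dq}{z+ix-q}$$
maps the upper half-plane into itself. On the real axis,
$$G=p_0+iy,\qquad y=\frac1{2\pi}\,r_0*\ln\Bigl(1+\frac{c^2}{k^2}\Bigr)>0 .$$
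The kernel defining $y$ is at least $cK/2$, and it is $\lesssim cK$ for $|k|\ge c$. On the sea, $a_0-1\ge K\theta_0\ge1/3$. Together with $|a_0'|\le a_0/c$, these facts give
$$y\asymp ca_0\quad(k\le Q),\qquad y\lesssim\min(ca_0,\,nc^2/t^2)\quad(k\ge Q).\tag{28}$$
In particular, $|G|\gtrsim t$. Let $\tilde Y$ be the odd function that coincides for $k>0$ with the even function
$$U=M(\max(|G|,\bar p)).$$

The function $y$ is even and decreasing in $|k|$, and $p_0$ is odd and nondecreasing. Hence $\arg G$ decreases from $\pi$ to $0$ along the real axis. By the exponential Herglotz representation, $G'/G=\int d\varpi(q)/(z-q)$, where $d\varpi=-d\arg G/\pi$ is a probability measure. Therefore
$$-A\ln|G|=\ln\frac{|G(k+ic)|}{|G(k)|}=\frac12\int\ln\Bigl(1+\frac{c^2}{(k-q)^2}\Bigr)d\varpi(q).$$
This is nonnegative and has integral $\pi c$ over $\mathbb R$.

For $x>0$ put $X_x=\ln\max(|G|,x)$. Then $KX_x\ge\max(K\ln|G|,\ln x)\ge X_x$. Also, $X_x-\ln|G|$ is bounded and compactly supported. Hence $\int_{\mathbb R}|AX_x|=\pi c$ for every $x$. Integration by parts in the definition of $M$ gives
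$$U=-\int_{\bar p}^\infty(X_x-X_{\bar p})\,d\bigl(x\nu(x)\bigr),$$
so $\|AU\|_1\lesssim c\lambda$ by (25).

For $k>0$ we have $A\tilde Y=AU+2\int_0^\infty K(k+q)U(q)\,dq$. Moreover,
$$\int_0^\infty\omega(k)K(k+q)\,dk\le\frac c{\pi Q}\ln\Bigl(1+\frac Qq\Bigr),\qquad U(q)\lesssim\lambda\ln\Bigl(1+\frac Q{|q-Q|}\Bigr).$$
The product of the two logarithms has integral $CQ$. Thus $\|\omega A\tilde Y\|_1\lesssim c\lambda$.

It remains to estimate $\tilde\sigma$. Outside the sea,
$$0\le\tilde\sigma\le\min(y,y^2/p_0)+(\bar p-p_0)_+.$$
By (11), (14) and (28), the first term has integral $\lesssim c\sqrt{cQ}$ over each of the ranges $t<c$, $c<t<Q$ and $t>Q$.

On the sea $|G|=y$. If $\tilde\sigma>\bar p$ there, then $M_0=\int_{\tilde\sigma}^y\nu\lesssim\lambda\ln(y/\tilde\sigma)$. Hence $\tilde\sigma\le\bar p+ye^{-M_0/C\lambda}$. Since $y\lesssim ca_0=-cM_0'$, the integral over the sea is $\lesssim Q\bar p+c\lambda$. With (24) and (27), this completes the proof of (26).

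**6. Upper bound on the interaction energy.** We next prove that
$$\int_0^\infty\beta\,dk\lesssim\lambda^2\ell.\tag{29}$$
Let $B$ be the indicator of the set $\{k>0:p_0<2\bar p\}$, whose length is $\lesssim Q$. Where $p\ge p_0/2$, the integrand of $\beta$ is at most $q\nu(q)$ in absolute value. Thus $\beta\lesssim\lambda|\sigma|+n\bar pB$, and this region contributes $O(\lambda^2\ell)$.

Suppose that $p<p_0/2$ at $k=Q+t$. By monotonicity of $p$ and concavity of $p_0$, we have $\sigma\le-p_0(k)/4$ on $(k-t/4,k)$. Hence $tp_0(k)\le16\|\sigma\|_1$. Choose $h$ so that $hp_0(Q+h)=C\lambda\ell>16\|\sigma\|_1$. All points with $p<p_0/2$ then lie in $(Q,Q+h)$.

At such a point $p(k+h)\ge p_0(k)/2$, so $Y(k+h)\le M(p_0(k))+C\lambda+\pi nB$. It follows that
$$\beta\le p_0\,[Y(k)-M(p_0)]\lesssim p_0(Q+h)\bigl[\,|Y(k+h)-Y(k)|+\lambda\,\bigr]+n\bar pB.$$
Since $\hat Z=\hat\sigma/(e^{c|\xi|}-1)$, Plancherel's theorem gives
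$$\|Z(\cdot+h)-Z\|_2^2\lesssim\frac{\|\sigma\|_1^2}{c^2}\int\frac{|e^{ih\xi}-1|^2}{\xi^2}\,d\xi\lesssim h\lambda^2 .$$
With $Y=\sigma+Z$ and (26), we obtain $\int_Q^{Q+h}|Y(k+h)-Y(k)|\,dk\lesssim h\lambda$. This proves (29).

Equations (17), (26) and (29) give $|\Delta|\lesssim\lambda^2\ell$ in both states. By (19)–(21), estimate (7) holds for $T\le nQ$.

**7. Lower bound on the difference.** Let $T\le\kappa T_*$ with $\kappa$ small. Since $T_*\asymp Q^3a_Q/n$, we have $\lambda\lesssim\kappa Q$ and $\ell=\lambda/a_Q\lesssim\kappa c$. Consider the trial state and the intervals
$$I_1=\{\lambda\le p_0\le2\lambda\},\qquad I_2=\{3\lambda\le p_0\le4\lambda\}.$$
Each has length at least $\ell$. Both lie in the region $t\lesssim\ell$, because $a_0\asymp a_Q$ for $t\le c$. For $p\le4\lambda$ we have $E+\eta\lesssim T$, so $\nu\gtrsim1$.

Suppose that $|\sigma(k_j)|\le x\lambda$ at points $k_1\in I_1$ and $k_2\in I_2$, with $x\le1/4$. Then
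$$Y(k_1)-Y(k_2)=\int_{p(k_1)}^{p(k_2)}\nu\gtrsim\lambda.$$
On the other hand, $|Z'|\lesssim\|\sigma\|_1/c^2$ by (18), so
$$Y(k_1)-Y(k_2)\le2x\lambda+C\lambda\ell^2/c^2.$$
These bounds contradict each other if $x$ and $\kappa$ are small absolute constants. Thus $|\sigma|\gtrsim\lambda$ throughout one of the two intervals, and $\int_0^\infty\sigma^2\gtrsim\lambda^2\ell$.

By (15), the first term in (17) is at most $-\lambda^2\ell/C$. The double integral and $\delta$ are both $O(\kappa\lambda^2\ell)$. For small $\kappa$, (21) gives $f_{qp}-f\gtrsim\lambda^2\ell$, which proves (8).

**8. Regime of high temperatures.** Let $f_{id}$ be the free energy of the ideal Bose gas, and let $\Theta_{id}=CT^{3/2}$ be the integral in (6) with $E=p^2$. In every Bose state, (2) and (3) give
$$0\le\frac1{2\pi}\int(k^2-p^2)r\,dk\le\frac1\pi\int k(k-p)r\,dk=\frac1{2\pi^2}\iint r(k)r(q)(k-q)\arctan\frac c{k-q}\,dk\,dq\le2cn^2.$$
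Applying this to the thermal state and to the ideal-gas distribution, we obtain, for all parameters,
$$0\le f-f_{id}\le2cn^2.\tag{30}$$
Put $\varphi(x)=-T\ln(1-e^{-x/T})$. Then $|\varphi(x)-\varphi(x')|\le T|\ln(x/x')|$, and so
$$0\le f_{id}+\Theta_{id}=\sup_{y>0}\Bigl\{\frac1\pi\int_0^\infty[\varphi(p^2)-\varphi(p^2+y)]\,dp-yn\Bigr\}\le\sup_{y>0}\,(T\sqrt y-yn)=\frac{T^2}{4n}.$$

Now let $T\ge nQ$, so that $T\gtrsim T_*$ and $e_0\le nQ^2\le T^2/n$. If $c\ge Q$, then $T\gtrsim n^2$. In this case $-\Theta_{id}\le f\le e_0$ and $\Theta,\Theta_{id}\lesssim T^{3/2}\lesssim T^2/n$, which gives (7).

If $c<Q$, then $cn^2\asymp nQ^2$, and it remains to compare $\Theta$ with $\Theta_{id}$. By (1) and (5),
$$E(p_0)=k^2-Q^2+\int_Q^kK(\theta_0b_0).$$
The integral is at most $v_s\int_Q^k(a_0-1)\le v_sQ$ in absolute value. Also, $0\le k-p_0\le\min(Q,2cn/t)$. Consequently,
$$|E(p)-p^2|\lesssim Q^2.\tag{31}$$
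Together with (16), this gives
$$|\Theta-\Theta_{id}|\lesssim T\int_0^\infty\ln(1+Q^2/p^2)\,dp\lesssim TQ\le T^2/n.$$
The proof of (7) is complete.

**9. Relative errors.** By (7), (13) and (16),
$$\frac{|f-f_{qp}|}\Theta\lesssim\min\Bigl(1,\frac T{T_*}\Bigr)\max\bigl(\min(1,\sqrt\gamma),\sqrt\tau\bigr).$$
Let $\tau\le2$. For $\gamma\ge1$ the right-hand side is $O(\tau)$. For $\gamma\le1$ it is at most
$$\sqrt\tau+\min(\gamma^{1/2},\tau\gamma^{-3/4})\lesssim\tau^{2/5}.$$
Conversely, for $\tau\le\kappa$ choose $\gamma=(\tau/\kappa)^{4/5}$, so that $T=\kappa T_*$. Then (8) and (16) give a relative error $\gtrsim\sqrt\gamma\asymp\tau^{2/5}$. This proves (9).

Finally, $f$ is concave in $T$, while (6) and (16) give $s_{qp}\ge\Theta/T$ and $|\partial_T^2f_{qp}|\lesssim\Theta/T^2$. Bounding $s$ by the difference quotients of $f$ with steps $\pm x$, $x\le T/2$, we obtain
$$|s-s_{qp}|\lesssim\Theta\,(x/T^2+\tau^{2/5}/x).$$
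The choice $x=T\tau^{1/5}/2$ proves the entropy estimate.

## 4. Discussion of the results

The two approaches agree asymptotically, but they are not identical. At fixed coupling this can already be seen from the known expansion $f=e_0-\pi T^2/(6v_s)+O(T^4)$ [9, 10]. Expanding (6), one finds
$$f_{qp}-f=\frac{\zeta(3)E''(0)}{\pi v_s^3}\,T^3+O(T^4).$$
Estimate (8) shows that a difference of this size persists up to a fixed fraction of $T_*$ at every coupling. At weak coupling $T_*\asymp v_sp_*$, where $p_*\asymp n\gamma^{3/4}$ is the crossover momentum between fermionic and Bogolyubov excitations found by Pustilnik and Matveev [17]. The worst order of the relative error is attained at this crossover.

At weak coupling, [7] uses Bogolyubov's law $E_B=\sqrt{p^4+4cnp^2}$. Our estimates justify this known limit [6] uniformly in $p$, as follows. As $\gamma\to0$, (12) gives $cr_0=\chi+o(Q)$ and $Q^2/(4cn)\to1$. By (1),
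$$(1-K\theta_0)(b_0-ka_0)=k-J(k),$$
and the right-hand side is nondecreasing by item 1. Hence $0\le v_0-k\le Q-J(Q)$ on $[0,Q]$. By (12), $Q-J(Q)=o(Q)$.

Substitution into (1) and (2) now gives, at fixed $k/Q>1$,
$$p_0=\sqrt{k^2-Q^2}+o(Q),\qquad v_0=2k-Q^2/k+o(Q).$$
This is Bogolyubov's law in parametric form. Monotonicity of $E'$ makes the convergence uniform for bounded $p/Q$, and (31) covers large $p/Q$. Thus $E/E_B\to1$ uniformly. By convexity, multiplying $E_B$ by $1+x$ changes the integral in (6) by a relative amount $O(|x|)$, uniformly in $T$. Hence the Bogolyubov formula for $f-e_0$ is asymptotically exact when $\gamma\to0$ and $\tau\to0$ in any manner.

The two difficulties raised in [7] also disappear. The number of quasiparticles per unit length in (6) diverges logarithmically. However, for $T\le nQ$, restricting it to $n$ changes the ideal-gas free energy by only $O(\delta)$, as item 4 shows. The divergence therefore places no restriction on the size of the system.

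There is also no jump at $c=0$. The elementary bound (30) gives $f\to f_{id}$. Concavity in $T$ and convexity in $n$ then imply convergence of the entropy and the chemical potential.

We have not optimized the constants, and we do not claim that the entropy exponent $1/5$ is optimal. The matching lower bound (8) is proved only for $T\le\kappa T_*$. Finite systems are not treated.

## 5. Summary

We have proved that the Yang–Yang free energy and the free energy of the ideal gas of Lieb's particle-like excitations differ by $O\bigl((T^2/n)\min(1,T/T_*)\bigr)$ for all parameters. The agreement observed in [7] at two limiting couplings thus holds asymptotically, and uniformly in the coupling, under the single condition $T\ll n^2$. The optimal uniform relative error is of order $(T/n^2)^{2/5}$. For $T\le\kappa T_*$, the interaction of the quasiparticles lowers the free energy by an amount of order $T^3/(nT_*)$.
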